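# Reconstructing polytopes from graphs and distances

Claude

*Autonomous unpublished manuscript*

**Abstract.** Winter conjectured that a convex polytope is determined, across all dimensions and combinatorial types, by its graph, its edge lengths, and the distances from its vertices to an interior point. We prove this for every polytope and every interior point outside an algebraic hypersurface. For inscribed polytopes we prove more: the graph and the edge lengths alone suffice. This follows from a general theorem, that every finite point set in Euclidean space is determined by its Delaunay graph and the lengths of its edges. Finally, we disprove the stronger tensegrity form of Winter's conjecture.

## 1. Introduction

Polytopes are convex, and "interior" means relative interior. Polytopes $P$ and $Q$ have labelled vertices $p_1,\dots,p_n$ and $q_1,\dots,q_n$. Two labelled point sets, possibly in different Euclidean spaces, are *congruent* if all corresponding distances agree.

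Rigidity theorems of Cauchy's type compare polytopes with the same face lattice. The graph of a polytope is much weaker information: it does not even determine the dimension. Winter [1, Conjectures 1.1 and 1.2] proposed that a little metric data closes this gap.

**Conjecture R (reconstruction).** Let $P$ and $Q$ have the same graph, and let $x\in\operatorname{int}P$ and $y\in\operatorname{int}Q$. Suppose that
$$|p_i-p_j|=|q_i-q_j|\ \text{ for all edges } ij,\qquad |p_i-x|=|q_i-y|\ \text{ for all } i. \tag{1}$$
Then $(P,x)$ and $(Q,y)$ are congruent.

**Conjecture T (tensegrity).** The same conclusion holds if $P$ and $Q$ have the same graph, $y\in\operatorname{int}Q$, $|q_i-q_j|\le|p_i-p_j|$ for all edges, and $|q_i-y|\ge|p_i-x|$ for all $i$.

### Previous results

Winter [1] proved both conjectures in three cases:

- $P$ and $Q$ are combinatorially equivalent;
- $Q$ is a small perturbation of $P$;
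- both are centrally symmetric about the marked points, with the same antipodal pairs.

Akopyan observed that this work also yields a polyhedral proof of Stoker's conjecture (see [2]). The local result was strengthened to prestress stability by Pachyli, Prosanov and Winter [3], following Connelly, Gortler, Theran and Winter [4].

An inscribed polytope is determined by its *face lattice* and edge lengths, by Cauchy's theorem [1, §4.5]. Reconstruction from the graph was known for special classes, such as matroid base polytopes and polytopes that are both vertex- and edge-transitive (see [1, §5.1]). Among simple polytopes, the graph determines the face lattice [5].

### New results

**Theorem 1.** *Two inscribed polytopes with the same graph and the same edge lengths are congruent.*

Nothing is assumed about the dimensions, the face lattices, the circumradii or the positions of the circumcentres. In particular:

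- Among inscribed polytopes with unit edges, the graph determines the polytope. This includes all uniform polytopes, and is the principal consequence of Conjecture R proposed in [1, §5.1].
- Among $0/1$-polytopes, the graph and the Hamming lengths of the edges determine the polytope up to congruence.
- Every length-preserving automorphism of the graph of an inscribed polytope is induced by an isometry.
- By polarity, among polytopes circumscribed about a sphere, the facet adjacency graph and the dihedral angles determine the polytope up to similarity.

**Theorem 2.** *Let $P\subset\mathbb R^d$ be any $d$-polytope, $d\ge2$. There is a nonzero polynomial $\Phi_P$ on $\mathbb R^d$ such that Conjecture R holds for $(P,x)$, against all pairs $(Q,y)$, in each of the following cases:*

1. *$\Phi_P(x)\neq0$;*
2. *the orthogonal projection of $x$ to the line of each edge lies in the interior of that edge;*
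3. *$P$ is simplicial.*

Thus Conjecture R holds for every polytope and almost every interior point. The polytope itself need not be generic.

**Theorem 3.** *Conjecture T is false. There are polytopes $P$ and $Q$ with the same graph, both with the origin in their interior, such that every edge is strictly shorter in $Q$ and every vertex is strictly farther from the origin in $Q$.*

This also refutes the stronger Conjecture 5.1 of [1].

I do not prove Conjecture R in full. It remains open at zeros of $\Phi_P$ that are not covered by cases 2 and 3.

Theorem 1 fails if only one of the polytopes is inscribed. Let $\Delta=\operatorname{conv}(e_1,\dots,e_6)$ and $u=(1,1,1,-1,-1,-1)/\sqrt3$. A linear functional exposing a given vertex or edge of $\Delta$ can be chosen positive, zero or negative on $u$, and no edge is parallel to $u$. So the $5$-polytope $\Delta+[0,u]$ has the same graph and edge lengths as the inscribed $6$-polytope $\Delta\times[0,\sqrt2]$. Graph-preserving projections of products are well known [6]. This one gives a negative answer to the question in [1, §5.6] of whether the graph and edge lengths always determine the combinatorial type.

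## 2. Generic points and simplicial polytopes

We use the following result of Winter [1, Theorems 3.2 and 3.3, Corollary 3.6], which builds on Izmestiev [7].

**Theorem W.** *Let $Q$ be a polytope of dimension at least $2$, and let $y\in\operatorname{int}Q$. There are numbers $\beta_i>0$ with $\sum\beta_i=1$ and $\sum\beta_iq_i=y$, and a symmetric matrix $M$, with the following properties.*

*(a) $M_{ij}=0$ for distinct non-adjacent $i,j$. Also $\sum_jM_{ij}=\beta_i$ and $\sum_jM_{ij}(q_j-y)=0$ for all $i$.*

*(b) If points $r_i$ of any Euclidean space satisfy $|r_i-r_j|\le|q_i-q_j|$ for all edges $ij$ of $Q$, then*
$$\sum_{i,j}\beta_i\beta_j|r_i-r_j|^2\le\sum_{i,j}\beta_i\beta_j|q_i-q_j|^2 .$$
*Equality holds only if $(r_i)$ is an affine image of $(q_i)$.*

Since all $\beta_i$ are positive, (b) has the following consequence, which is trivial in dimensions $0$ and $1$.

**Corollary W.** *A map from the vertex set of a polytope to a Euclidean space that preserves edge lengths and decreases no distance is a congruence.*

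**Proof of Theorem 2, case 1.** The idea of transferring an equilibrium condition by genericity comes from Connelly [8].

We may always take $Q\subset\mathbb R^n$ and $y=0$. Let $S$ be the set of tuples $(x,q_1,\dots,q_n)$ that give a counterexample to Conjecture R for our fixed $P$. All the conditions are first-order statements over the reals, so $S$ and its projection $S'\subset\mathbb R^d$ are semialgebraic. A semialgebraic set with empty interior lies in the zero set of a nonzero polynomial. So it suffices to show that $S'$ has empty interior.

Suppose not. By semialgebraic choice and generic differentiability [9], there is a $C^1$ map $x\mapsto(q_i(x))_i$, defined on a nonempty open set, whose graph lies in $S$. Fix $x_0$ in this open set and write $q_i=q_i(x_0)$. Let $M$ and $\beta$ be given by Theorem W for $Q=\operatorname{conv}(q_i)$ and $y=0$.

By (1), $\langle q_i(x),q_j(x)\rangle=\langle p_i-x,p_j-x\rangle$ whenever $i=j$ or $ij$ is an edge. Hence
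$$\sum_{i,j}M_{ij}\langle q_i(x),q_j(x)\rangle=\sum_{i,j}M_{ij}\langle p_i-x,p_j-x\rangle .$$
Differentiate at $x_0$. The left side has derivative zero, because $\sum_jM_{ij}q_j=0$. The right side has gradient $-2\sum_i\beta_i(p_i-x_0)$. Thus $\sum\beta_ip_i=x_0$, and so
$$\tfrac12\sum_{i,j}\beta_i\beta_j|p_i-p_j|^2=\sum_i\beta_i|p_i-x_0|^2=\sum_i\beta_i|q_i|^2=\tfrac12\sum_{i,j}\beta_i\beta_j|q_i-q_j|^2 .$$
By Theorem W(b), $p_i-x_0=Tq_i$ for an affine map $T$. Averaging with the weights $\beta_i$ shows that $T$ is linear.

Consider the form $B(u,v)=\langle Tu,Tv\rangle-\langle u,v\rangle$ on $\operatorname{span}Q$. We have $B(q_i,q_j)=0$ when $j$ equals $i$ or is adjacent to $i$. These vectors $q_j$ span $\operatorname{span}Q$, so $B(q_i,\cdot)=0$ for every $i$. Hence $B=0$, and $(P,x_0)$ is congruent to $(Q,0)$. This contradicts the definition of $S$. ∎

**Proof of Theorem 2, case 3.** This case is elementary. Take $x=y=0$. By (1), the map $p_i\mapsto q_i$ extends to a linear isometric embedding on the cone over each facet of $P$. These maps form a continuous piecewise isometry on $\mathbb R^d$, which is therefore $1$-Lipschitz. Since $|p_i|=|q_i|$, we get $\langle q_i,q_j\rangle\ge\langle p_i,p_j\rangle$ for all $i,j$.

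Choose $\beta_i>0$ with $\sum\beta_iq_i=0$. Then
$$0=\sum_{i,j}\beta_i\beta_j\langle q_i,q_j\rangle\ge\sum_{i,j}\beta_i\beta_j\langle p_i,p_j\rangle\ge0 ,$$
so the two Gram matrices are equal. ∎

## 3. Rigidity of Delaunay graphs

### 3.1. Statement and consequences

Let $p_1,\dots,p_n\in\mathbb R^N$ have real weights $w_1,\dots,w_n$. Put
$$\pi_i(z)=|z-p_i|^2-w_i,\qquad \pi(z)=\min_i\pi_i(z),\qquad I(z)=\{i:\pi_i(z)=\pi(z)\}.$$
The sets $I(z)$ are the *cells*, and the two-element cells are the *Delaunay edges*. The polytopes $P_I=\operatorname{conv}\{p_i:i\in I\}$, for cells $I$, form the usual weighted Delaunay subdivision of $\operatorname{conv}(p_i)$. Cells that are not simplices are not triangulated. Enlarging the ambient space does not change the cells.

Call the configuration *centred* if $I(p_i)=\{i\}$ for all $i$. Distinct points with zero weights are always centred.

**Theorem 4.** *Let $(p_i)$ and $(q_i)$ be centred configurations with the same weights. Suppose that $|p_i-p_j|=|q_i-q_j|$ whenever $ij$ is a Delaunay edge of either configuration. Then the configurations are congruent.*

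**Proof of Theorem 1.** Take zero weights. If $P$ is inscribed in a sphere with centre $o$, then $I(z)$ is the set of indices maximizing $\langle z-o,p_i\rangle$. So the Delaunay edges are the edges of $P$. The same holds for $Q$, and Theorem 4 applies. ∎

**Proof of Theorem 2, case 2.** Take $x=y=0$ and $w_i=|p_i|^2=|q_i|^2$. Then $\pi_i(z)=|z|^2-2\langle z,p_i\rangle$, so again the Delaunay edges are the edges of the polytopes.

The hypothesis says that $\langle p_i,p_j-p_i\rangle<0$ for every neighbour $j$ of every $i$. By (1), the same inequalities hold in $Q$. A linear functional that strictly decreases along all edges at a vertex is maximized only at that vertex. So both configurations are centred, and Theorem 4 applies. ∎

To prove Theorem 4 we grow balls around the points and compare cells in the order in which they appear. This is Edelsbrunner's alpha filtration [10]. The cells already present form a metric space, and we show that shortest paths in this space determine the next cell.

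Lemmas 6 and 7 below are modelled on the upper curvature bound for polar duals of hyperbolic polyhedra, due to Hodgson and Rivin [11] and Charney and Davis [12]. We prove them directly.

First we record some facts about cells. Let $I=I(z)$. Among $i\in I$, the value $\pi_i(z')$ is smallest exactly where $\langle z'-z,p_i\rangle$ is largest. Also $I(z')\subseteq I$ for $z'$ near $z$. Therefore:

> (F) The cells contained in a cell $I$ are exactly the index sets of the nonempty faces of $P_I$.

In a centred configuration all singletons are cells. So every $p_i$ with $i\in I$ is a vertex of $P_I$, and every edge of $P_I$ is a Delaunay edge.

The *birth time* of a cell is
$$\tau(I)=\min\{\pi(z):I\subseteq I(z)\}.$$
The minimum exists because $\pi$ is coercive and the constraint is closed. If $J\subseteq I$, then $\tau(J)\le\tau(I)$. In a centred configuration $\tau(\{i\})=-w_i$.

### 3.2. A cone of quadratic functions

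Let $\mathbb L$ be the space of functions $f(z)=A|z|^2-2\langle c,z\rangle+D$ on $\mathbb R^N$. Write $A(f)$ for the leading coefficient. Equip $\mathbb L$ with the symmetric bilinear form determined by
$$[f,f]=|c|^2-AD.$$
Write $\|f\|=\sqrt{[f,f]}$ when $[f,f]\ge0$. For every $z$,
$$[f,f]=|c-Az|^2-Af(z). \tag{2}$$

Order $\mathbb L$ pointwise, and let $\mathbb L_+$ be the closed pointed cone of nonnegative functions. Note that $A\ge0$ on $\mathbb L_+$. If $A(f)>0$, then $[f,f]=-A(f)\min f$. If $A(f)=0$, then $[f,f]\le 0$ exactly when $f$ is constant. Hence
$$[f,f]\le0\iff f\ge0\ \text{ or }\ f\le0. \tag{3}$$

The linear functionals that are positive on $\mathbb L_+\setminus\{0\}$ are exactly the positive multiples of
$$f\mapsto f(z)+hA(f),\qquad z\in\mathbb R^N,\ h>0. \tag{4}$$
Indeed, a functional with value $1$ on the constant function $1$ has this form for some real $h$, and $h$ is its value on $|\cdot-z|^2$.

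Fix $t\in\mathbb R$, and call a cell *old* if $\tau(I)<t$. In this subsection assume that some cell is old. Put $f_i=\pi_i-t$. Then
$$[f_i,f_j]=t+\tfrac12\bigl(w_i+w_j-|p_i-p_j|^2\bigr),\qquad \|f_i-f_j\|=|p_i-p_j|. \tag{5}$$
Define
$$C=\operatorname{cone}(f_1,\dots,f_n),\qquad C_I=\operatorname{cone}(f_i:i\in I),\qquad X=\bigcup_{I\text{ old}}C_I .$$
Since $A(f_i)=1$, every set $\{f\in C:A(f)\le A_0\}$ is compact.

The functional
$$\ell_z(f)=f(z)+(t-\pi(z))A(f)$$
takes the value $\pi_i(z)-\pi(z)$ on $f_i$. So it is nonnegative on $C$, and its zero set in $C$ is $C_{I(z)}$. Thus, for cells $I$ and $J$, the cone $C_I$ is a face of $C$, it contains $f_i$ only for $i\in I$, and $C_I\cap C_J=C_{I\cap J}$.

**Lemma 5.** *$X$ is the set of minimal elements of $C$. For each $f\in C$ there is $v\in X$ with $v\le f$. Distinct $a,b\in X$ satisfy $[a-b,a-b]>0$.*

*Proof.* If $I$ is old, choose $z$ with $I\subseteq I(z)$ and $\pi(z)<t$. Then $\ell_z$ is nonnegative on $C$, zero on $C_I$, and positive on $\mathbb L_+\setminus\{0\}$. So the elements of $C_I$ are minimal.

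Conversely, let $a\neq0$ be minimal. The polyhedral cone $C+\mathbb Ra$ meets $-\mathbb L_+$ only in $0$: if it contained $-g$ with $g\in\mathbb L_+\setminus\{0\}$, then $a-\varepsilon g\in C$ for small $\varepsilon>0$. Separate this cone strictly from a compact convex base of $-\mathbb L_+$. We obtain a functional of the form (4) that is nonnegative on $C$ and zero at $a$. Its minimum over the $f_i$ is zero, so $t-\pi(z)=h>0$. Hence $I(z)$ is old and $a\in C_{I(z)}$.

For the second claim, minimize a functional (4) over the compact set $\{v\in C:v\le f\}$. The third claim follows from (3), since distinct minimal elements are incomparable. ∎

In particular, for old $I$ the form is positive definite on $\operatorname{span}C_I=C_I-C_I$.

A *chain* is a finite sequence $a_0,\dots,a_m$ in $X$. Its *length* is $\sum_k\|a_k-a_{k-1}\|$. A chain is a *string* if any two consecutive terms lie in a common cone $C_I$ with $I$ old. Since the form is indefinite, the triangle inequality can fail in $X$.

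**Lemma 6.** *Let $I$ be a cell with $\tau(I)\le t$, and let $a,b\in X\cap C_I$. Every chain from $a$ to $b$ has length at least $\|a-b\|$.*

*Proof.* Let $a=a_0,\dots,a_m=b$ be a chain. We may assume that all $s_k=\|a_k-a_{k-1}\|$ are positive. Put $s=\sum s_k$ and $A_0=\max A(a_k)$. Minimize
$$E=\sum_{k=1}^m\frac{\|x_k-x_{k-1}\|^2}{s_k}$$
over the compact set of chains $a=x_0,\dots,x_m=b$ with all $A(x_k)\le A_0$. The given chain is admissible, so a minimizer has $E\le s$.

Fix a minimizer. For $0<k<m$, let $\bar x_k\in C$ be the weighted mean of $x_{k-1}$ and $x_{k+1}$, with weights proportional to $1/s_k$ and $1/s_{k+1}$. As a function of $x_k$ alone, $E$ is a constant plus a positive multiple of $[x_k-\bar x_k,x_k-\bar x_k]$.

By Lemma 5 there is $v\in X$ with $v\le\bar x_k$. It satisfies $A(v)\le A_0$ and $[v-\bar x_k,v-\bar x_k]\le0$. Since $E$ is minimal, $[x_k-\bar x_k,x_k-\bar x_k]\le0$ as well. By (3), $x_k$ and $\bar x_k$ are comparable. As $x_k$ is a minimal element of $C$, we get $x_k\le\bar x_k$.

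Choose $z$ with $I\subseteq I(z)$ and $\pi(z)\le t$. Then $\ell_z$ is nonnegative on both $C$ and $\mathbb L_+$, so
$$0\le\ell_z(x_k)\le\ell_z(\bar x_k).$$
Also $\ell_z(x_0)=\ell_z(x_m)=0$. By the discrete maximum principle, all $x_k$ lie in $\ker\ell_z$.

By (2), on $\ker\ell_z$ the form equals $|c-Az|^2+(t-\pi(z))A^2$, which is positive semidefinite. The triangle and Cauchy–Schwarz inequalities now give
$$\|a-b\|\le\sum_k\|x_k-x_{k-1}\|\le\sqrt{Es}\le s.\qquad∎$$

**Lemma 7.** *Any $a,b\in X$ are joined by a string of length at most $\|a-b\|$.*

*Proof.* For $v\in X$ and $g=\frac12(a+b)-v$, the parallelogram identity gives
$$\|a-v\|^2+\|v-b\|^2=\tfrac12\|a-b\|^2+2[g,g]. \tag{6}$$
By Lemma 5 we can choose $v\le\frac12(a+b)$. Then $[g,g]\le0$ and $A(v)\le\max(A(a),A(b))$.

Repeat this subdivision on every step. For each power of two $m$, we obtain a chain from $a$ to $b$ with $m$ steps whose squared lengths sum to at most $\|a-b\|^2/m$. Its length is at most $\|a-b\|$, and each step has length at most $\|a-b\|/\sqrt m$. All these chains lie in one compact set.

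Shorten such a chain as follows. Start with $u_1=a$. Given $u_j$, choose an old cell $I_j$ with $u_j\in C_{I_j}$, and let $u_j'$ be the last term of the chain in $C_{I_j}$. Stop if this is the final term. Otherwise let $u_{j+1}$ be the next term.

The cells $I_j$ are distinct, so there are finitely many possible sequences $(I_j)$. By Lemma 6,
$$\sum_j\|u_j-u_j'\|\le\|a-b\|.$$
Let $m\to\infty$ along a subsequence on which $(I_j)$ is fixed and all $u_j,u_j'$ converge. In the limit $\|u_j'-u_{j+1}\|=0$, so $u_j'=u_{j+1}$ by Lemma 5. The limit points form the required string. ∎

### 3.3. Proof of Theorem 4

Place both configurations in the same $\mathbb R^N$. Use primes for the objects associated with $q$. We prove the following by induction over the finitely many birth times $t$ of either configuration:

> The two configurations have the same cells born at times at most $t$, and they are congruent on each of these cells.

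Fix $t$. By induction, the old cells coincide, and the configurations are congruent on each of them.

**Claim.** *Suppose that $\pi(z)=t$ and that $I=I(z)$ is not old. Then the configurations are congruent on $I$, and $I$ is contained in a cell of $q$ born at time at most $t$.*

Suppose first that $\{i\}$ is not old for some $i\in I$. Then $|z-p_i|^2-w_i=t\le-w_i$. So $z=p_i$ and $I=\{i\}$, and the claim holds because $q$ is centred.

We may therefore assume that $f_i\in X$ and $f_i'\in X'$ for all $i\in I$.

For an old cell $J$, the families $(f_i')_{i\in J}$ and $(f_i)_{i\in J}$ have the same Gram matrix by (5), and their spans are positive definite. So $f_i'\mapsto f_i$ extends to a linear isometry $C_J'\to C_J$. These maps agree on intersections. They define a map $\Theta:X'\to X$ that takes strings to strings of the same length.

*Step 1: the cell is congruent.* Let $i,j\in I$. By Lemma 7 there is a string in $X'$ from $f_i'$ to $f_j'$ of length at most $|q_i-q_j|$. By Lemma 6, its image under $\Theta$ has length at least $|p_i-p_j|$.

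So $p_i\mapsto q_i$ decreases no distance between vertices of $P_I$. It preserves the edge lengths of $P_I$, because these are Delaunay edges. By Corollary W it is a congruence on $I$.

Move $q$ by an isometry so that $q_i=p_i$, and hence $f_i'=f_i$, for all $i\in I$. Then $C_I\subseteq C'$. The set
$$Y=X\cap C_I=\bigcup_{J\text{ old}}C_{I\cap J}$$
is contained in $X'$, and $\Theta$ is the identity on $Y$.

*Step 2: the cell is not obstructed in $q$.* We show that $f_l'(z)\ge0$ for all $l$. This gives $\pi'(z)=t$ and $I\subseteq I'(z)$, which completes the claim.

The set $Y$ contains the generators of $C_I$ and is closed under nonnegative scaling. It does not contain $\sum_{i\in I}f_i$, since otherwise $I$ would be contained in an old cell and so would be old. Hence there are $a,b\in Y$ whose midpoint $f=\frac12(a+b)$ is not in $X$.

Choose $v\in X$ with $v\le f$. Since $\ell_z$ is evaluation at $z$, we have $0\le v(z)\le f(z)=0$. So $v\in C_I\subseteq C'$. Moreover $f-v$ is nonzero, nonnegative and zero at $z$. Therefore
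$$f-v=\kappa\,|\cdot-z|^2\qquad\text{for some }\kappa>0 .$$

Suppose that $f_l'(z)<0$, and put $g=f-(v+\varepsilon f_l')$. For small $\varepsilon>0$ we have $A(g)=\kappa-\varepsilon>0$, and (2) gives
$$[g,g]=\varepsilon^2|q_l-z|^2+\varepsilon(\kappa-\varepsilon)f_l'(z)<0 .$$
So $g$ has a positive minimum.

Choose $v'\in X'$ with $v'\le v+\varepsilon f_l'$. Then $f-v'\ge g$, so $f-v'$ has a positive leading coefficient and a positive minimum. Thus $[f-v',f-v']<0$. By (6) and Cauchy–Schwarz,
$$\|a-v'\|+\|v'-b\|<\|a-b\|.$$
Applying Lemma 7 twice gives a string in $X'$ from $a$ to $b$ of length less than $\|a-b\|$. Its image under $\Theta$ contradicts Lemma 6. The claim is proved, and it also holds with $p$ and $q$ exchanged.

*Completing the induction.* Let $J$ be a cell of either configuration born at time $t$. Among the cells of either configuration that are born at time $t$ and contain $J$, choose a maximal one, $I$. By symmetry, assume that $I$ is a cell of $p$.

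Let $z$ attain the birth time of $I$. By maximality $I=I(z)$. By the claim, the configurations are congruent on $I$, and $I$ lies in a cell of $q$ born at time at most $t$. That cell is not old, since $I$ is not. By maximality it equals $I$.

Thus $I$ is a common, congruent cell, born at time $t$ in both configurations. By (F), $J$ is also a common, congruent cell, and it is born by time $t$ in both. This completes the induction.

The congruences on all cells now glue to a continuous piecewise isometry on the convex set $\operatorname{conv}(p_i)$. Such a map is $1$-Lipschitz, so $|q_i-q_j|\le|p_i-p_j|$ for all $i,j$. By symmetry, equality holds. ∎

## 4. A counterexample to Conjecture T

The cube $\{\pm1\}^{3k}$ has circumradius $\sqrt{3k}$, but its graph maps onto the graph of a triangulated disc of radius $k$. We bend this disc into a dome over the origin. Additional vertices, all near one distant point, turn the cube and the dome into polytopes with the same graph.

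### 4.1. The graph

Let $k=10$, $\omega=e^{2\pi i/3}$ and $V=\{\pm1\}^{3k}$. Split the coordinates into three blocks of size $k$. For $j=0,1,2$, let $N_j(a)$ count the entries $+1$ of $a$ in block $j$. Put
$$\varphi(a)=N_0(a)+N_1(a)\omega+N_2(a)\omega^2\in\mathbb C=\mathbb R^2 .$$
Let $H$ be the convex hull of the sixth roots of unity, and let $|\cdot|_H$ be the norm with unit ball $H$. Then $\Lambda=\varphi(V)$ is the set of points of the triangular lattice $\mathbb Z[\omega]$ in $kH$.

Call a pair $\nu=\{a,b\}\subset V$ a *non-edge* if $|\varphi(a)-\varphi(b)|>1$. For each non-edge $\nu$, take a set $U_\nu$ of three new vertices. Let $U$ be the disjoint union of these sets. Let $G$ be the graph on $W=V\sqcup U$ whose edges are all pairs other than the non-edges.

Write $e_i$ for the standard basis of $\mathbb R^W$, and put $u_\nu=\frac13\sum_{u\in U_\nu}e_u$. The *negative support* of a vector is the set of indices of its negative entries.

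### 4.2. A realization lemma

In $\mathbb R^m\times\mathbb R$, let $\mathbf n=(0,1)$ and call the last coordinate the *height*. A configuration $(x_a)_{a\in V}$ in this space is *admissible* if there is a linear subspace $K\subseteq\mathbb R^W$ with these properties:

- **(A1)** Every $\lambda\in K$ satisfies $\sum_{a\in V}\lambda_a=0$ and $\sum_{a\in V}\lambda_ax_a+\bigl(\sum_{u\in U}\lambda_u\bigr)\mathbf n=0$.
- **(A2)** No nonzero vector of $K$ has negative support contained in an edge of $G$.
- **(A3)** Each non-edge contains the negative support of some nonzero vector of $K$.

For large $L$, put
$$x_a^L=\frac{x_a}{1+\langle x_a,\mathbf n\rangle/L}\quad(a\in V),\qquad x_u^L=L\mathbf n\quad(u\in U).$$

**Lemma 8.** *If $(x_a)$ is admissible and $L$ is large, then $(x_i^L)_{i\in W}$ is a limit of vertex configurations of polytopes with graph $G$, in a larger Euclidean space.*

*Proof.* We use the standard Gale criterion. Finitely many points are distinct vertices of their convex hull exactly when every nonzero affine dependence has at least two negative entries. In that case, a pair is an edge exactly when it does not contain the negative support of a nonzero affine dependence.

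Multiply coordinate $a\in V$ by $1+\langle x_a,\mathbf n\rangle/L>0$, and multiply each coordinate $u\in U$ by $1/L$. This preserves signs. By (A1), it takes $K$ to a space $K_L$ of affine dependences of $(x_i^L)$.

Let $z_i$ be the orthogonal projection of $e_i$ to $K_L^\perp$. For $\theta>0$, the affine dependences of the points $(x_i^L,\theta z_i)$ are exactly the vectors of $K_L$. By (A2), (A3) and the criterion, these points are the vertices of a polytope with graph $G$. Let $\theta\to0$. ∎

### 4.3. The cube is admissible

For $\varepsilon>0$, put
$$p_a=\bigl(a,\,-2+\varepsilon|\varphi(a)|^2\bigr)\in\mathbb R^{3k}\times\mathbb R .$$

Let $\nu=\{a,b\}$ be a non-edge. Choose $a',b'\in V$ with $a'+b'=a+b$ and $N_j(a')-N_j(b')\in\{0,1\}$ for each $j$. To do so, go through the coordinates of each block where $a$ and $b$ differ, and give the entry $+1$ alternately to $a'$ and $b'$.

Then $|\varphi(a')-\varphi(b')|\le1$. Since $\varphi$ is affine, the number
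$$\delta_\nu=|\varphi(a)|^2+|\varphi(b)|^2-|\varphi(a')|^2-|\varphi(b')|^2$$
equals $\frac12\bigl(|\varphi(a)-\varphi(b)|^2-|\varphi(a')-\varphi(b')|^2\bigr)$, which is positive. Let $K$ be spanned by the vectors
$$\lambda^\nu=e_{a'}+e_{b'}-e_a-e_b+\varepsilon\delta_\nu u_\nu .$$
Properties (A1) and (A3) are immediate.

For (A2), suppose that $\lambda=\sum t_\nu\lambda^\nu$ has negative support in an edge $S$. Every $t_\nu$ is nonnegative, since otherwise $\lambda$ has three negative entries in $U_\nu$. Choose lattice points $v,w$ with $|v-w|\le1$ and $\varphi(S\cap V)\subseteq\{v,w\}$. The function
$$h(a)=|\varphi(a)-v|^2+|\varphi(a)-w|^2-|v-w|^2$$
is nonnegative on $V$ and zero on $S\cap V$. Therefore
$$0\le\sum_{a\in V}\lambda_ah(a)=-2\sum_\nu t_\nu\delta_\nu .$$
So all $t_\nu$ vanish, and $\lambda=0$.

### 4.4. The dome is admissible

For $v\in\Lambda$, put
$$r_v^0=(v,\,k-|v|_H),\qquad r_v=\frac{r_v^0}{1+\varepsilon|v|^2}.$$
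The points $r_v^0$ lie on the lateral surface of a hexagonal pyramid. The unit lattice triangles in $kH$ triangulate this surface, and the cones over the triangles subdivide the upper half-space of $\mathbb R^3$.

Let $\Gamma$ be the function on the upper half-space that is linear on each of these cones and satisfies $\Gamma(r_v)=1$. Equivalently, $\Gamma(r_v^0)=1+\varepsilon|v|^2$.

For small $\varepsilon>0$, $\Gamma$ has a strictly convex bend across every interior wall. For walls over the six lateral edges of the pyramid, this already holds at $\varepsilon=0$. Any other interior wall comes from the short diagonal $vw$ of a lattice rhombus in one lateral face. If $v'w'$ is the long diagonal, then
$$r_v^0+r_w^0=r_{v'}^0+r_{w'}^0,\qquad |v|^2+|w|^2<|v'|^2+|w'|^2,$$
which gives the strict bend.

So $\Gamma$ is convex, and the cones are its maximal domains of linearity. Thus $Q_0=\{\Gamma\le1\}$ is a $3$-polytope with vertices $r_v$. Its facets are the small triangles and a base that contains the origin. Its edges are the pairs with $|v-w|=1$, and $\Gamma(r_v+r_w)<2$ whenever $|v-w|>1$.

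For each $v\in\Lambda$, choose one element $\hat v\in\varphi^{-1}(v)$ and call it a *hub*. Put $\sigma_a=0$ if $a$ is a hub, and $\sigma_a=\sigma>0$ otherwise. Define
$$s_a=(1+\sigma_a)\,r_{\varphi(a)},\qquad q_a=s_a+\sigma_a\mathbf n .$$
For small $\sigma$, every non-edge $\nu=\{a,b\}$ satisfies $\frac12(s_a+s_b)\in Q_0$. If $\nu$ contains a non-hub, write $s_a+s_b=\sum_vc_vr_v$ with $c_v\ge0$ and $\sum c_v=2$, and put
$$\mu^\nu=\sum_vc_ve_{\hat v}-e_a-e_b+(\sigma_a+\sigma_b)u_\nu .$$
Let $K$ be spanned by these vectors and by the affine dependences of the vertices of $Q_0$, placed on the hubs. Then (A1) and (A3) hold.

For (A2), let $\mu=\mu^0+\sum t_\nu\mu^\nu$ have negative support in an edge of $G$, where $\mu^0$ is a dependence of $Q_0$. As before, all $t_\nu\ge0$. If they all vanish, then $\mu=0$ by the Gale criterion for $Q_0$.

Otherwise $\mu_a\le0$ for every non-hub $a\in V$, with strict inequality for at least one. With all sums taken over $a\in V$, we have
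$$\sum_{\mu_a<0}|\mu_a|\,s_a=\sum_{\mu_a>0}\mu_as_a,\qquad \sum_{\mu_a<0}|\mu_a|=\sum_{\mu_a>0}\mu_a=:\rho .$$
Apply $\Gamma$ to the first equation. The terms on the left lie in one cone of the subdivision, so the left side gives $\sum_{\mu_a<0}|\mu_a|(1+\sigma_a)>\rho$. The right side involves only hubs, so by convexity it gives at most $\rho$. This contradiction proves (A2).

### 4.5. Proof of Theorem 3

At $\varepsilon=\sigma=0$, every edge $ab$ of $G$ within $V$ satisfies
$$|q_a-q_b|\le\sqrt2<2\le|p_a-p_b| .$$
Since $|v|\ge\frac{\sqrt3}2|v|_H$, every $a\in V$ satisfies
$$|q_a|^2\ge\min_{s\in\mathbb R}\Bigl(\tfrac34s^2+(k-s)^2\Bigr)=\tfrac37k^2>3k+4=|p_a|^2 .$$
Choose $\varepsilon>0$ and then $\sigma>0$ small enough for §4.4, and so that the strict comparisons between $p$ and $q$ persist. Also require every $p_a$ to have height less than $-3/2$. Every $q_a$ has nonnegative height.

Now compare the configurations $p^L$ and $q^{L+1}$ for large $L$. The strict comparisons within $V$ still hold. For $u\in U$ we have $|q_u^{L+1}|=L+1>L=|p_u^L|$. For $a\in V$, as $L\to\infty$,
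$$|p_u^L-p_a^L|-L\to-\langle p_a,\mathbf n\rangle>\tfrac32,\qquad |q_u^{L+1}-q_a^{L+1}|-L\to1-\langle q_a,\mathbf n\rangle\le1 .$$
Fix a large $L$. All required inequalities are then strict, except on edges within $U$, which have length zero in both configurations.

Both convex hulls contain the origin. For $q^{L+1}$, this holds because the base vertices of $Q_0$ have not moved. For $p^L$, note that $\varphi(-a)=-\varphi(a)$. So the midpoint of $p_a^L$ and $p_{-a}^L$ is a negative multiple of $\mathbf n$, while $p_u^L=L\mathbf n$.

By Lemma 8, choose a polytope $P$ with graph $G$ so close to $p^L$ that the strict inequalities persist. By a small translation we may assume that $0\in\operatorname{int}P$. The edges of $P$ within $U$ now have positive length.

Next choose $Q$ near $q^{L+1}$ in the same way, with $0\in\operatorname{int}Q$. Take it so close that the strict inequalities persist and its edges within $U$ are shorter than those of $P$. Every edge is then strictly shorter in $Q$, and every vertex is strictly farther from the origin. Regarding each polytope in its linear span makes both full-dimensional. ∎
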